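\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\title[Regularity of Schwarzschild radiation fields]{Regularity of Schwarzschild radiation fields by integration along light rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\pd}{\partial}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}}

\begin{document}

\begin{abstract}
We give a short proof of the regularity theorem of Baskin and Wang for waves on the Schwarzschild exterior, treating the event horizon and null infinity together. The only energy estimate is the unweighted one for $\pd_t$, and all regularity is then gained by integrating along radial light rays. At null infinity we recover the full theorem, with a better H\"older exponent. At the event horizon the original statement is false in general for the terms of index two and higher. We prove it in every case in which it holds, and find the optimal exponent in the others.
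\end{abstract}

\maketitle

\section{Introduction}

In this note we give a short proof of the main theorem of Baskin--Wang \cite[Theorem 1.1]{BW}, with a necessary correction at the event horizon. That theorem turns an expansion of the Cauchy data of a wave into an expansion of the wave, whose successive terms are increasingly regular at the event horizon and at null infinity. Such regularity is what allows Friedlander's radiation field \cite{Fr} to be defined on these hypersurfaces.

Put $F=1-2M/r$ and $r_*=r+2M\log(r-2M)$. On $\reals_t\times(2M,\infty)_r\times\sphere^2_\omega$, with the metric $-F\,dt^2+F^{-1}dr^2+r^2d\omega^2$, let $u$ solve
\[
\Box u=0,\qquad (u,\pd_tu)|_{t=0}=(\phi,\psi),
\]
with smooth real data. We use the coordinates of \cite{BW}, but give them the same names at the two ends:
\[
\begin{array}{c|c|c}
 & \text{event horizon} & \text{null infinity}\\ \hline
y & -r_* & r_*\\
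\tau=t-y & t+r_* & t-r_*\\
\rho & r-2M & 1/r\\
b & e^{\tau/4M} & -1/\tau\\
m & 2 & 1\\
D & 2\rho\pd_\rho+4M\pd_\tau & \rho\pd_\rho-\tau\pd_\tau\\
\tilde u & u & ru\\
n_i & 1 & i+1
\end{array}
\]
Set $a=\rho/b^m$ and $z=\rho^{1/m}$. The event horizon or null infinity is $\{\rho=0\}$, and $D=b\pd_b$ in the coordinates $(a,b)$. For $\lambda\in\reals$, we call the data \emph{classical of order $\lambda$} if
\[
\phi,\ \psi\in z^\lambda C^\infty\quad\text{(horizon)},\qquad
r\phi,\ r^2\psi\in z^\lambda C^\infty\quad\text{(infinity)},
\]
where $C^\infty$ means smooth in $(z,\omega)$ down to $z=0$. The ``$k$-th term'' of \cite{BW} is
\[
w^k=p_k(D)\tilde u,\qquad p_k(\zeta)=\prod_{0\le i<k}(\zeta-\lambda-i)^{n_i}.
\]
(At the horizon we have dropped a harmless factor $2\sqrt M\,b$. For the exponents $n_i$ at infinity, see Remark~\ref{rem:ni}.) Throughout, $C^{l,\delta}$ refers to an integer $l\ge0$ and to $0<\delta<1$, and
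\[
\kappa_k=\lambda+\lceil k/m\rceil .
\]

\begin{theorem}\label{thm:main}
Suppose that the data are classical of order $\lambda$ at one of the ends. Then near the corner $a=b=0$ of that end there is an expansion
\begin{equation}\label{eq:expansion}
\tilde u=\sum_{i<k}\ \sum_{n<n_i}b^{\lambda+i}(\log b)^n u_{in}(a,\omega)+R_k,\qquad k=0,1,2,\dots,
\end{equation}
where $R_k=O(b^{\lambda+k-\epsilon})$ in the precise sense of \eqref{eq:Xab} below, with $(\gamma,\kappa)=(\lambda+k,\kappa_k)$. If $l+\delta<\kappa_k$, then $w^k$ is $C^{l,\delta}$ up to $\{\rho=0\}$ for all $\tau\in\reals$, and $w^k$, $u_{kn}$ and $R_k$ are $C^{l,\delta}$ in $(a,b,\omega)$ near the corner.

At the event horizon, if $\lambda$ is a positive integer, all of these functions are smooth.
\end{theorem}

The exponent at the event horizon cannot be improved:

\begin{theorem}\label{thm:sharp}
If $\lambda$ is not a positive integer, then for each $k$ there are classical data of order $\lambda$ at the event horizon for which $w^k$ is not $C^{l,\delta}$ up to $\{\rho=0\}$ for any $l+\delta>\kappa_k$.
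\end{theorem}

\begin{remark}
The statement in \cite{BW} is that $w^k\in C^{l,\delta}$ at both ends, where $0<\lambda+k=l+\alpha$, $\alpha\in(0,1]$ and $\delta=\min\{\alpha-\epsilon,1/2\}$. Theorem~\ref{thm:main} proves this, without the ceiling $1/2$, in the following cases:
\begin{itemize}
\item at null infinity, for all $\lambda$ and $k$;
\item at the event horizon, if $k\le1$ or $\lambda$ is a positive integer.
\end{itemize}
In every other case $l\ge\lambda+k-1\ge\kappa_k$, so \emph{the original statement is false} by Theorem~\ref{thm:sharp}. For instance, with $\lambda=1/2$ there is a radial solution for which
\[
w^2=\frac{a^{3/2}b^{5/2}}{6M}\bigl(1+O(\rho)\bigr),
\]
and this is not $C^2$. The cause is that $r-2M=ab^2$ carries two powers of $b$ but only one power of $a$. The existence of the radiation field uses only $k=0$ and is unaffected.
\end{remark}

The proof in \cite{BW} rests on weighted energy estimates for conformal metrics, commuted to high order, with different time functions at the horizon, near spatial infinity, and along the rest of null infinity. At null infinity, Mason--Nicolas \cite{MN} had earlier obtained regularity from a Morawetz multiplier. Polyhomogeneity there was later proved in far more general settings by Hintz--Vasy \cite{HV} and Kadar--Kehrberger \cite{KK}, again starting from weighted and commuted energy estimates.

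We take the coordinates and the operators $p_k(D)$ from \cite{BW}; scaling fields are also used to remove leading terms in \cite{KK}. Treating the wave equation as a pair of transport equations is a standard idea, and is central to \cite{HV}. For fixed spherical harmonics, Kehrberger \cite{Ke} combines it with a wasteful $\pd_t$-energy estimate. Our identity \eqref{eq:transport} is the familiar one behind the higher order red-shift estimates \cite{DR1} and their analogues at infinity \cite{AAG}.

The simplification here is that no weighted or higher order energy estimate is needed. The ordinary energy inequality in a characteristic triangle gives the correct power of $b$ and loses a fixed power of $a$. Each pair of integrations along light rays recovers one power of $a$. It costs two angular derivatives, and these are free by spherical symmetry. The argument is the same at both ends and covers all $\tau$ at once.

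Section~\ref{sec:weights} introduces the weights, and Section~\ref{sec:regularity} proves Theorem~\ref{thm:main}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}. Section~\ref{sec:radiation}, which is not needed for these results, gives brief proofs of the unitarity and support theorems of \cite{BW}.

\subsection{Notation}
We regard functions as taking values in $L^2(\sphere^2)$, with norm $\norm{\cdot}$, and write $\Delta\le0$ for the Laplacian on $\sphere^2$. Partial derivatives refer to the coordinate pairs $(t,y)$, $(\tau,\rho)$ and $(a,b)$. Estimates are made on
\[
\Omega=\{t\ge0,\ \tau\le\tau_0\},
\]
where $\tau_0$ is arbitrary and constants may depend on it. We write $f\asymp g$ if $f\lesssim g\lesssim f$, and $f\lessapprox g$ if $f\le C_\epsilon(ab)^{-\epsilon}g$ for every $\epsilon>0$.

\section{Weights on the partial compactification}\label{sec:weights}

Let $h=Fr^{2m-4}$ and $B=r^{2-2m}(2M/r-\Delta)\ge0$. Both depend smoothly on $\rho$ down to $\rho=0$. Since $d\rho/dy=-h$, the radial null vector fields are
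\[
\pd_t+\pd_y=-h\pd_\rho,\qquad \pd_t-\pd_y=2\pd_\tau+h\pd_\rho .
\]
At either end, $v=ru$ is annihilated by
\begin{equation}\label{eq:P}
\pd_t^2-\pd_y^2+hB=-hP,\qquad P=2\pd_\tau\pd_\rho+\pd_\rho h\pd_\rho-B .
\end{equation}
Note that $P$ commutes with $\pd_\tau$ and $\Delta$.

At null infinity we modify $b$ for $\tau>-1$, so that it becomes a smooth function of $\tau\in\reals$ with positive derivative. We keep $a=\rho/b^m$, and we do not modify $D$. The natural time scale at each end is
\[
\sigma=b^{m-2},\qquad\text{for which}\qquad d\tau\asymp\sigma\,db/b .
\]
On $\Omega$ we have $0\le t\le y+\tau_0$. At the horizon $r$ is therefore bounded, $a=e^{-(t+r)/2M}$ and $ab\asymp e^{-(t+y)/4M}$. At infinity $b\asymp\langle t-y\rangle^{-1}$ and $ab=1/r\asymp\langle t+y\rangle^{-1}$. In both cases we read off that
\begin{gather}
a,b\lesssim1,\quad a|_{t=0}\asymp1,\quad t\lesssim\sigma/a,\quad h\lesssim b^2,\quad h/\rho\asymp(ab)^{2-m},\label{eq:G1}\\
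ab\ \text{is comparable to a decreasing function of } t+y.\label{eq:G2}
\end{gather}

\begin{definition}
A smooth function $w$ on $\{t\ge0\}$ belongs to $X^{\gamma,\kappa}$ if, on every $\Omega$,
\begin{equation}\label{eq:X}
\norm{\rho^j\pd_\rho^j\,\sigma^i\pd_\tau^i\,\Delta^nw}\lessapprox b^\gamma a^{\min(j,\kappa)}\qquad\text{for all } i,j,n\ge0 .
\end{equation}
\end{definition}

These spaces shrink as $\gamma$ or $\kappa$ increases. By the Leibniz rule they are preserved by $\rho\pd_\rho$, $D$, $\Delta$ and multiplication by smooth functions of $\rho$, and
\begin{equation}\label{eq:rhoX}
\rho X^{\gamma,\kappa}\subset X^{\gamma+m,\kappa+1}.
\end{equation}
We have $\rho^j\pd_\rho^j=a^j\pd_a^j$, and $b\pd_b-m\rho\pd_\rho$ is $\sigma\pd_\tau$ times a smooth positive function of $\tau$ that is constant for $\tau\le-1$. Hence \eqref{eq:X} is equivalent to
\begin{equation}\label{eq:Xab}
\norm{\pd_a^j(b\pd_b)^i\Delta^nw}\lessapprox b^\gamma a^{\min(0,\kappa-j)}\qquad\text{for all } i,j,n\ge0 .
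\end{equation}

\begin{lemma}\label{lem:holder}
If \eqref{eq:Xab} holds and $l+\delta<\kappa\le\gamma$, then $w$ is $C^{l,\delta}$ in $(a,b,\omega)$ up to $\{a=0\}$, corner included.
\end{lemma}

\begin{proof}
By Sobolev embedding on $\sphere^2$, each derivative of $w$ of order at most $l+1$ is $O(\min(a,b)^{\delta-1})$. Join two points at small distance $d$ by increasing $a$ and $b$ by $d$, moving across, and coming back. The integral of $\min(a,b)^{\delta-1}$ along this path is $O(d^\delta)$.
\end{proof}

\section{Expansions and regularity}\label{sec:regularity}

\subsection{The basic estimate}

The following proposition contains all of the analysis.

\begin{proposition}\label{prop:basic}
Let $\kappa\le\gamma$ and let $w$ be smooth on $\{t\ge0\}$. If \eqref{eq:X} holds at $t=0$ and $Pw\in X^{\gamma+2-2m,\kappa-1}$, then $w\in X^{\gamma,\kappa}$.
\end{proposition}

\begin{proof}
The function $\pd_\tau^iw$ satisfies the same hypotheses with $\gamma+(2-m)i$ in place of $\gamma$, so it suffices to prove \eqref{eq:X} for $i=0$. Let $H(j,\mu)$ be the assertion that
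\[
\norm{\rho^j\pd_\rho^j\Delta^nw}\lessapprox b^\gamma a^{\min(j,\mu)}\qquad\text{for every } n .
\]
Each step below applies equally to $\Delta^nw$, and we write it for $n=0$. Fix $p=(t,y)\in\Omega$. Primes denote values at a variable point.

\smallskip
\emph{Step 1: $H(0,-N)$ holds for some $N$.}
Let $T\subset\Omega$ be the triangle $\{0\le t'\le t-|y'-y|\}$, and put
\[
e=\tfrac12\bigl(\norm{w_t}^2+\norm{w_y}^2+\langle hBw,w\rangle\bigr),\qquad
K=t^{1/2}\sup_{T\cap\{t'=0\}}e^{1/2}+t^{3/2}\sup_T\norm{hPw}.
\]
By \eqref{eq:P}, $\pd_te-\pd_y\langle w_t,w_y\rangle=-\langle hPw,w_t\rangle$, and the fluxes through the two null sides of $T$ are nonnegative. Integration gives the usual energy inequality: the energy on each time slice of $T$ is $O(K^2)$, and hence so is $\int\norm{w_t+w_y}^2dt'$ along the side $\tau'=\tau$. Applying Cauchy--Schwarz on that side, we obtain
\begin{equation}\label{eq:crude}
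\norm{w(p)}\lesssim\sup_{T\cap\{t'=0\}}\bigl(\norm w+t\,e^{1/2}\bigr)+t^2\sup_T\norm{hPw}.
\end{equation}
The hypotheses and \eqref{eq:G1} give
\[
\norm w+\sigma e^{1/2}\lessapprox b^\gamma\quad\text{at } t=0,\qquad
\sigma^2\norm{hPw}\lessapprox b^\gamma a^{\min(0,\kappa-1)}\quad\text{on }\Omega .
\]
On $T$ we have $b'\le b$ and, by \eqref{eq:G2}, $a'b'\gtrsim ab$. Thus $a'\gtrsim a$, $ab\lesssim b'\le b$ and $t\lesssim\sigma'/a$. Now \eqref{eq:crude} yields $\norm{w(p)}\lessapprox b^\gamma a^{-N}$ with $N=2+|\gamma|+|\kappa-1|$, which is independent of $n$.

\smallskip
\emph{Step 2: if $j\ge1$, $\mu\le\kappa$, and $H(i,\mu-1)$ holds for all $i<j$, then $H(j,\mu)$ holds.}
The terms of $\pd_\rho^{j-1}Pw$ with at least $j$ derivatives in $\rho$ are $(2\pd_\tau+h\pd_\rho+jh_\rho)\pd_\rho^jw$. Therefore
\begin{equation}\label{eq:transport}
(\pd_t-\pd_y)\bigl(h^j\pd_\rho^jw\bigr)=h^jf,\qquad
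f=\pd_\rho^{j-1}Pw+\sum_{i<j}\bigl(c_i(\rho)+d_i(\rho)\Delta\bigr)\pd_\rho^iw,
\end{equation}
with smooth $c_i$ and $d_i$. Put $\nu=\min(j,\mu)\le\gamma$. Our assumptions give
\[
\norm{\rho^{j-1}f}\lessapprox b^{\gamma+2-2m}a^{\nu-1}.
\]
Integrate \eqref{eq:transport} along the ray from $(0,t+y)$ to $p$. By \eqref{eq:G1} and \eqref{eq:G2}, both $a'b'$ and $h/\rho$ vary by a bounded factor on this ray, while $b'$ increases from a value $b_1\asymp ab$ to $b$. Since $\rho\,d\tau\asymp ab^{2m-2}\,db/b$, we find
\[
\norm{\rho^j\pd_\rho^jw(p)}\lessapprox(ab)^\gamma+\int_{b_1}^b(a'b')^\nu\,(b')^{\gamma-\nu}\,\frac{db'}{b'}
\lesssim b^\gamma a^\nu\bigl(1+|\log a|\bigr)\lessapprox b^\gamma a^\nu .
\]

\smallskip
\emph{Step 3: $H(1,\mu)$ implies $H(0,\mu)$.}
On the other ray from $p$ to $\{t=0\}$, $b$ is constant and $a'$ increases from $a$ to a value $a_1\asymp1$. Hence
\[
\norm{w(p)}\lessapprox b^\gamma+b^\gamma\int_a^{a_1}(a')^{\min(1,\mu)}\,\frac{da'}{a'}\lessapprox b^\gamma a^{\min(0,\mu)} .
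\]

\smallskip
By Steps 2 and 3, $H(0,\mu-1)$ implies $H(0,\mu)$ whenever $\mu\le\kappa$. Starting from Step 1, we reach $H(0,\kappa)$ after finitely many iterations. Step 2 then gives $H(j,\kappa)$ for every $j$, by induction on $j$.
\end{proof}

\subsection{At the initial surface}

We next check that $p_k(D)$ removes $k$ orders from the Cauchy data.

\begin{lemma}\label{lem:data}
For classical data of order $\lambda$, the function $p_k(D)v$ satisfies \eqref{eq:X} at $t=0$ with $\gamma=\lambda+k$.
\end{lemma}

\begin{proof}
We use the coordinates $z$ and $\theta=z^{2-m}t$, in which $\pd_\tau=z^{2-m}\pd_\theta$. At the horizon and at infinity, respectively,
\begin{align*}
\rho\pd_\rho&=\tfrac12z\pd_z-r\pd_\theta, & D&=z\pd_z-2z^2\pd_\theta,\\
\rho\pd_\rho&=z\pd_z+(\theta-F^{-1})\pd_\theta, & D&=z\pd_z+2Mz(\log F-F^{-1}-\log z)\pd_\theta .
\end{align*}
Let $J_k$ consist of the functions all of whose Taylor coefficients at $\theta=0$ are finite sums of elements of
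\[
z^{\lambda+i}(\log z)^nC^\infty,\qquad i\ge k,\quad 0\le n<n_i .
\]
We have $v\in J_0$. For the first two coefficients this is the hypothesis. For the others it follows from $\pd_t^2v=(\pd_y^2-hB)v$, since on $\{t=0\}$ the operator $\pd_y^2-hB$ maps $z^cC^\infty$ to $z^{c+2(2-m)}C^\infty$.

Each $J_k$ is preserved by $z\pd_z$, and both $D-z\pd_z$ and $(z\pd_z-\lambda-k)^{n_k}$ map $J_k$ to $J_{k+1}$. Hence so does $(D-\lambda-k)^{n_k}$, and $p_k(D)v\in J_k$. Finally, $\rho\pd_\rho$, $\pd_\theta$ and $\Delta$ preserve $J_k$, and at $t=0$ we have $z\asymp b$ and $a\asymp1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Write
\[
X_k=X^{\lambda+k,\kappa_k},\qquad Y_k=X^{\lambda+k-m,\kappa_k-1}.
\]
By \eqref{eq:rhoX} and the definition of $\kappa_k$,
\begin{equation}\label{eq:incl}
\rho^iX_j\subset\rho Y_k\subset X_k\qquad\text{if } i\ge1\text{ and } j+mi\ge k .
\end{equation}

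\begin{lemma}\label{lem:comm}
If $p_j(D)f\in X_j$ for all $j<k$, then $[g,p_k(D)]f\in\rho Y_k$ for every smooth function $g$ of $\rho$.
\end{lemma}

\begin{proof}
We may assume that $k\ge1$. Expand $g$ by Taylor's theorem, with remainder $\rho^k\tilde g$. The constant term commutes with $D$. For $i\ge1$ we have $D\rho^i=\rho^i(D+mi)$, so
\[
[\rho^i,p_k(D)]=\rho^i\bigl(p_k(D)-p_k(D+mi)\bigr).
\]
Since the exponents $n_0,n_1,\dots$ are nondecreasing, both polynomials on the right are divisible by $p_j(D)$ with $j=\max(k-mi,0)<k$. Thus $[\rho^i,p_k(D)]f\in\rho^iX_j$. The remainder contributes an element of $\rho^kX_0$. Now use \eqref{eq:incl}.
\end{proof}

\emph{Regularity of $w^k$.} We show by induction on $k\ge0$ that $p_k(D)v\in X_k$. Assume this for all smaller indices. From \eqref{eq:P},
\[
\rho^{m-1}P=2\rho^{m-1}\pd_\rho\pd_\tau+\sum_Zg_Z(\rho)Z,\qquad Z\in\{1,\ \rho\pd_\rho,\ (\rho\pd_\rho)^2,\ \Delta\},
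\]
with smooth $g_Z$. The first term and each $Z$ commute with $D$. Since $Pv=0$, Lemma~\ref{lem:comm} gives
\[
\rho^{m-1}P\,p_k(D)v=\sum_Z[g_Z,p_k(D)]Zv\in\rho Y_k .
\]
Hence $P\,p_k(D)v\in\rho^{2-m}Y_k\subset X^{\lambda+k+2-2m,\kappa_k-1}$. By Lemma~\ref{lem:data} and Proposition~\ref{prop:basic}, $p_k(D)v\in X_k$.

At infinity this function is $w^k$. At the horizon,
\[
w^k=r^{-1}p_k(D)v-[r^{-1},p_k(D)]v\in X_k
\]
by Lemma~\ref{lem:comm}. In both cases Lemma~\ref{lem:holder} gives the stated regularity, because $(a,b)$ and $(\rho,\tau)$ are smoothly equivalent where $b>0$.

\smallskip
\emph{The expansion.} We work in a rectangle $\{0<a<a_0,\ 0<b<b_0\}$ contained in $\{t\ge0,\ \tau\le-1\}$, where $D=b\pd_b$. For $c<\lambda+k$, the operator
\[
I_cf(a,b)=\int_0^1s^{-c-1}f(a,sb)\,ds
\]
preserves the bounds \eqref{eq:Xab} of $X_k$, and $(D-c)I_cf=f$. So $R_k=\prod_{i<k}I_{\lambda+i}^{n_i}w^k$ satisfies those bounds, and $p_k(D)(\tilde u-R_k)=0$. Solving this Euler equation in $b$ gives \eqref{eq:expansion}. The coefficients do not depend on $k$, since $R_k=O(b^{\lambda+k-\epsilon})$ for fixed $a$. Lemma~\ref{lem:holder} applies to $R_k$ and $R_{k+1}$. Evaluating
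\[
\sum_{n<n_k}(\log b)^nu_{kn}=b^{-\lambda-k}(R_k-R_{k+1})
\]
at $n_k$ distinct values of $b$ shows that each $u_{kn}$ is $C^{l,\delta}$ as well.

\smallskip
\emph{Positive integers $\lambda$ at the horizon.} Take Kruskal coordinates $\hat x\pm\hat t=e^{(r_*\pm t)/4M}$. On $\{t=0\}$ we have $\hat x=ze^{r/4M}$, and the data $(u,\pd_{\hat t}u)=(\phi,4M\psi/\hat x)$ are smooth up to $\hat x=0$. Extend them smoothly to the whole Cauchy surface $\{\hat t=0\}$ of the Kruskal spacetime. The resulting solution is smooth and agrees with $u$ in the exterior. Since $\hat x+\hat t=b$ and $\hat x-\hat t=ab\,e^{r/2M}$, the function $u$ is smooth in $(a,b,\omega)$, and \eqref{eq:expansion} is its Taylor expansion in $b$. This completes the proof. \qed

\begin{remark}\label{rem:ni}
In \cite{BW} the exponents $n_i$ at null infinity are not computed. They are any integers, depending only on $i$, for which the Cauchy data of $w^k$ vanish to order $\lambda+k$ up to logarithms. Lemma~\ref{lem:data} shows that $n_i=i+1$ is such a choice, and larger exponents are covered because $D$ preserves $X_k$. Smaller ones do not work for all data. Indeed, $\theta=1-a-2Mab\log b+O(b)$, so at $a=1$ the coefficient of $b^{\lambda+i}(\log b)^i$ is a nonzero multiple of $z^{-\lambda}\pd_\theta^iv|_{z=\theta=0}$, which is nonzero for suitable data.
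\end{remark}

\section{Sharpness at the event horizon}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp} by separation of variables. Let $\Delta Y=-\Lambda Y$ with $Y\ne0$. At the horizon,
\[
r^2\Box=2r^2\pd_\tau\pd_\rho+2r\pd_\tau+\pd_\rho r\rho\,\pd_\rho+\Delta ,
\]
so $u=b^{-\lambda}U(\rho)Y$ is a wave if
\begin{equation}\label{eq:ode}
(r\rho U')'-\frac{\lambda}{2M}(r^2U'+rU)-\Lambda U=0 .
\end{equation}
This equation is nonsingular for $\rho>0$. It has a regular singular point at $\rho=0$, with exponents $0$ and $\lambda$. For $U=\sum_{j\ge0}g_j\rho^{\lambda+j}$, with $g_0=1$ and $g_{-1}=0$, it reads
\begin{equation}\label{eq:rec}
2Mj(\lambda+j)g_j=(\Lambda+\alpha_j)g_{j-1}+\beta_jg_{j-2},
\end{equation}
where $\alpha_j,\beta_j$ are independent of $\Lambda$ and $\alpha_1=\lambda^2$. We also note that
\[
p_k(\lambda+2j)=2j(2j-1)\cdots(2j-k+1)
\]
is nonzero exactly when $j\ge\lceil k/2\rceil$.

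Suppose first that $\lambda\notin\mathbb Z$. Then $g_j$ is a polynomial of degree exactly $j$ in $\Lambda$, so $g_{\lceil k/2\rceil}\ne0$ for large $\Lambda$. The data are classical of order $\lambda$, because $b=ze^{r/4M}$ at $t=0$ and $\pd_tu=-\lambda u/4M$. Near $\rho=0$,
\[
w^k=\sum_{j\ge\lceil k/2\rceil}p_k(\lambda+2j)\,g_j\,a^{\lambda+j}b^{\lambda+2j}\,Y .
\]
For fixed $b>0$ this begins with a nonzero multiple of the nonintegral power $a^{\kappa_k}$, which proves the theorem in this case. The example in the introduction has $\lambda=1/2$, $Y=1$ and $g_1=1/(12M)$.

Now let $\lambda\le0$ be an integer. Equation \eqref{eq:ode} has a solution $W_\lambda=\sum_ic_i\rho^i$ with $c_0=1$, which is analytic in the parameter for $\lambda<1$. As before, $c_i$ has degree exactly $i$ in $\Lambda$. The second Frobenius solution is $U=\rho^\lambda g(\rho)+CW_\lambda\log\rho$ with $g$ smooth. If $\lambda=0$, then $C\ne0$. If $\lambda<0$, then $C\ne0$ for large $\Lambda$: at $j=-\lambda$ the left side of \eqref{eq:rec} vanishes, while the right side has degree exactly $j$ in $\Lambda$. Consider the wave
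\[
u=\bigl(b^{-\lambda}U+2C\,\pd_\lambda(b^{-\lambda}W_\lambda)\bigr)Y
=b^{-\lambda}\bigl(\rho^\lambda g+2C\,\pd_\lambda W_\lambda+CW_\lambda\log a\bigr)Y .
\]
Its data are classical of order $\lambda$, since $\log a=-(t+r)/2M$. For fixed $b>0$, $w^k$ is a Laurent series in $a$ plus
\[
C\log a\sum_{i\ge i_0}p_k(2i-\lambda)\,c_i\,a^ib^{2i-\lambda}\,Y,\qquad i_0=\max(0,\kappa_k).
\]
For large $\Lambda$ the first coefficient is nonzero, so $w^k$ is not $C^{i_0}$. As $l+\delta>\kappa_k$ forces $l\ge i_0$, Theorem~\ref{thm:sharp} follows. \qed

\section{Unitarity and support of the radiation field}\label{sec:radiation}

Let $\phi,\psi\in C_c^\infty((2M,\infty)\times\sphere^2)$. Such data are classical of every order, so at both ends $v=ru$ is smooth up to $\rho=0$. It also vanishes for $\tau\ll0$. At each end put $\mathcal R=\pd_\tau v|_{\rho=0}$. In the notation of \cite{BW}, this is $2M\mathcal R_{E_1^+}$ or $\mathcal R_{S_1^+}$. The backward fields are defined by reversing time, and are functions of $t+y$. After an integration by parts, the energy of \cite[Section 4]{BW} is
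\[
E=\frac12\int_\reals\bigl(\norm{v_t}^2+\norm{v_y}^2+\langle hBv,v\rangle\bigr)\,dy .
\]

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{BW}}]\leavevmode
\begin{enumerate}
\item We have $E=\sum_{\mathrm{ends}}\int_\reals\norm{\mathcal R}^2d\tau$. By continuity, this identity extends to the energy completion of $C_c^\infty\times C_c^\infty$.
\item If, at one end, the forward field vanishes for $t-y\le\tau_0$ and the backward field vanishes for $t+y\ge-\tau_0$, then $\phi=\psi=0$ for $y\ge-\tau_0$.
\end{enumerate}
\end{theorem}

Versions of (1) go back to Dimock \cite{Di}. The proofs in \cite{BW} and in Nicolas \cite{Ni} use quantitative decay theorems. We use instead the $r^p$ multiplier of Dafermos--Rodnianski \cite{DR2} with $p=1$, whose error term is familiar from Blue--Sterbenz \cite{BS}. We also use the RAGE theorem \cite[Theorem XI.115]{RS}: \emph{if $A$ is self-adjoint without eigenvalues, $\chi$ is bounded and $\chi(A+i)^{-1}$ is compact, then $\int_{-S}^S\|\chi e^{itA}f\|^2dt=o(S)$ for every vector $f$.}

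\begin{proof}
By Parseval's identity it suffices to treat one spherical harmonic. With $x=r_*$, the equation becomes
\[
v_{tt}-v_{xx}+Vv=0,\qquad V=F(\Lambda r^{-2}+2Mr^{-3}),
\]
and $V$ is positive, bounded and integrable in $x$.

(1) For $s\ge0$ let $C_s=\{t=s+|x|\}$. This is the union over the two ends of $\{\tau=s,\ y\ge0\}$. On each half put $q=v_t+v_y=-hv_\rho$, and let $\Phi(s)=\frac12\int_{C_s}(q^2+Vv^2)\,dx$. The outward energy flux $-v_tv_y$ tends to $\mathcal R^2$ as $y\to\infty$, locally uniformly in $\tau$. Conservation of energy below $C_s$ therefore gives
\[
E=\Phi(s)+\sum_{\mathrm{ends}}\int_{-\infty}^s\mathcal R^2\,d\tau .
\]
So $\Phi$ is nonincreasing, and we must show that it tends to zero.

Multiply the equation by $yq$ and integrate over each half of $C_s$. There are no boundary terms, as $q$ and $V$ are $O(h)$ and $yh\to0$. Thus
\[
\frac{d}{ds}\int_{C_s}|x|\,q^2\,dx+\Phi(s)=\frac12\int_{C_s}(2V+xV_x)v^2\,dx .
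\]
The ratio $xV_x/V$ tends to $-\infty$ as $x\to-\infty$. As $x\to\infty$, it tends to $-3$ if $\Lambda=0$, and equals $-2-4Mr^{-1}\log r+O(r^{-1})$ otherwise. Hence $2V+xV_x\le0$ outside some interval $[-R,R]$, and
\begin{equation}\label{eq:Phi}
S\,\Phi(S)\le\int_0^S\Phi\,ds\lesssim1+\int_0^{S+R}\!\int_{-R}^Rv^2\,dx\,dt .
\end{equation}

Let $A=(-\pd_x^2+V)^{1/2}$ on $L^2(\reals)$. It is injective, because $V>0$. If $Af=\zeta f$ with $\zeta>0$, then $Q=|f_x|^2+\zeta^2|f|^2$ is integrable and $|Q_x|\le VQ/\zeta$, which forces $Q=0$. So $A$ has no eigenvalues. The compactly supported function $v_t(0)$ lies in the range of $A$, since
\[
\Bigl|\int v_t(0)f\,dx\Bigr|\lesssim\|V^{1/2}f\|_{L^2}\le\|Af\|_{L^2}\qquad(f\in H^1).
\]
Hence $v=e^{itA}f_++e^{-itA}f_-$ with $f_\pm\in L^2$. By Rellich's lemma, the RAGE theorem applies with $\chi$ the indicator function of $[-R,R]$. The right side of \eqref{eq:Phi} is then $o(S)$, as required.

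(2) Let $\mathcal W=\{|t|\le y+\tau_0\}$. By finite speed of propagation, $v=0$ on $\{|t|\le y-y_1\}$ for some $y_1$. So $v$ is bounded on $\mathcal W$, and its support meets each slice $y=\text{const}$ of $\mathcal W$ in a set of bounded length. Integrating the two radiation fields shows that $v\to0$ as $y\to\infty$ along every light ray in $\mathcal W$. Apply d'Alembert's formula to null rectangles whose vertex of least $y$ is $(t,y)\in\mathcal W$, and let the other vertices tend to infinity. This gives
\[
v(t,y)=\frac12\iint_{|t'-t|\le y'-y}Vv\,dt'\,dy' .
\]
The bounded function $G(y)=\sup_{\mathcal W\cap\{y'\ge y\}}|v|$ thus satisfies $G(y)\lesssim\int_y^\infty VG\,dy'$. By Gronwall's inequality, $v=0$ on $\mathcal W$.
\end{proof}

\begin{thebibliography}{AAG18}

\bibitem[AAG18]{AAG} Y.~Angelopoulos, S.~Aretakis and D.~Gajic, \emph{A vector field approach to almost-sharp decay for the wave equation on spherically symmetric, stationary spacetimes}, Ann. PDE \textbf{4} (2018).

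\bibitem[BW14]{BW} D.~Baskin and F.~Wang, \emph{Radiation fields on Schwarzschild spacetime}, Comm. Math. Phys. \textbf{331} (2014), 477--506. Statements are quoted from arXiv:1305.5273, version dated January 9, 2014.

\bibitem[BS06]{BS} P.~Blue and J.~Sterbenz, \emph{Uniform decay of local energy and the semi-linear wave equation on Schwarzschild space}, Comm. Math. Phys. \textbf{268} (2006), 481--504.

\bibitem[DR08]{DR1} M.~Dafermos and I.~Rodnianski, \emph{Lectures on black holes and linear waves}, arXiv:0811.0354.

\bibitem[DR09]{DR2} M.~Dafermos and I.~Rodnianski, \emph{A new physical-space approach to decay for the wave equation with applications to black hole spacetimes}, arXiv:0910.4957.

\bibitem[Dim85]{Di} J.~Dimock, \emph{Scattering for the wave equation on the Schwarzschild metric}, Gen. Relativity Gravitation \textbf{17} (1985), 353--369.

\bibitem[Fri80]{Fr} F.~G. Friedlander, \emph{Radiation fields and hyperbolic scattering theory}, Math. Proc. Cambridge Philos. Soc. \textbf{88} (1980), 483--515.

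\bibitem[HV17]{HV} P.~Hintz and A.~Vasy, \emph{Stability of Minkowski space and polyhomogeneity of the metric}, arXiv:1711.00195.

\bibitem[KK25]{KK} I.~Kadar and L.~Kehrberger, \emph{Scattering, polyhomogeneity and asymptotics for quasilinear wave equations from past to future null infinity}, arXiv:2501.09814.

\bibitem[Keh21]{Ke} L.~Kehrberger, \emph{The case against smooth null infinity III: early-time asymptotics for higher $\ell$-modes of linear waves on a Schwarzschild background}, arXiv:2106.00035.

\bibitem[MN07]{MN} L.~J. Mason and J.-P. Nicolas, \emph{Regularity at space-like and null infinity}, arXiv:gr-qc/0701049.

\bibitem[Nic13]{Ni} J.-P. Nicolas, \emph{Conformal scattering on the Schwarzschild metric}, arXiv:1312.1386.

\bibitem[RS79]{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics III: Scattering Theory}, Academic Press, 1979.

\end{thebibliography}

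\end{document}
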